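\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\title{Classification and linearization of Dirac structures near a presymplectic leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
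\maketitle
{\def\thefootnote{*}\footnotetext[1]{{\it 2020 Mathematics Subject Classification: 53D17}.}}
\begin{center}\begin{minipage}{12cm}
A{\footnotesize BSTRACT. We classify the germs of Dirac structures with a given linear part along an embedded presymplectic leaf, when the isotropy Lie algebra is of compact type and the central part of the curvature satisfies a nondegeneracy condition. The leaf need not be compact and its Lie algebroid need not be integrable. The complete invariant is a Casimir-valued cohomology class of degree two, taken modulo reparametrizations. As a consequence, the Crainic-M\u{a}rcu\c{t} linearization theorem holds for noncompact leaves of Poisson and Dirac manifolds. For leaves with a finite fundamental group and isotropy of compact type, we find exactly which linear parts force linearizability. We also linearize near leaves that have unbounded linear holonomy.}
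\end{minipage}\end{center}
\vspace{5mm}

\section{Introduction}
All objects below are smooth, leaves and coverings are connected, and (co)homology has real coefficients unless others are shown. A Dirac structure \cite{C} is a maximal isotropic subbundle $L\subseteq TM\oplus T^*M$ that is closed under the Courant bracket. It divides $M$ into presymplectic leaves. Extending work of Vorobiev \cite{Vor1} on Poisson structures, Dufour and Wade \cite{DW} and Vaisman \cite{V} showed that $L$ is a coupling structure near an embedded leaf, and Vaisman constructed its linear approximation. We ask how many different Dirac structures share one linear approximation.

We first recall these results. Let $(S,\varpi)$ be an embedded presymplectic leaf, and identify a tubular neighborhood of it with the normal bundle $p:E\to S$. From now on, objects on $E$ are germs along the zero section $S$, and $O(2)$ means vanishing on $S$ together with the first derivatives. A form on $E$ is {\it semibasic} if it is annihilated by the vertical vectors. By \cite[Propositions 2.3, 2.4, 3.1]{V},
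\begin{equation}\label{data}
L=\{(Z,i(Z)\sigma)+(\sharp_\Pi\lambda,\lambda)\,/\,Z\in H,\ \lambda\in ann\,H\}
\end{equation}
for unique {\it geometric data} $(H,\sigma,\Pi)$, which consist of a horizontal bundle with $H|_S=TS$, a semibasic $2$-form and a vertical bivector field that vanishes on $S$. Write $\sharp_\Pi\lambda=\Pi(\lambda,\cdot)$ and $\{f,f'\}=\Pi(df,df')$. Let $X^H$ be the horizontal lift of a vector field $X$ of $S$, and $d_H$ the covariant exterior derivative of semibasic forms. Then (\ref{data}) is a Dirac structure iff
\begin{equation}\label{integr}
\begin{array}{c}
[\Pi,\Pi]=0,\qquad L_{X^H}\Pi=0,\qquad d_H\sigma=0,\vspace{2mm}\\
{}[X^H,Y^H]-[X,Y]^H=\{\sigma(X,Y),\cdot\}.
\end{array}
\end{equation}

The restriction $L|_S$ is a transitive Lie algebroid. Its isotropy bundle is $\bG=E^*$, and we call the typical fiber $\fg$. The tubular neighborhood defines a splitting $\gamma:TS\to L|_S$, hence a connection $\nabla_X\xi=[\gamma X,\xi]$ on $\bG$ and a curvature $R(X,Y)=[\gamma X,\gamma Y]-\gamma[X,Y]$. Let $\ell_\xi$ be the fiberwise linear function given by $\xi\in\Gamma\bG$. Up to terms $O(2)$, the data of $L$ coincide with the data $(H_0,\sigma_0,\Pi_0)$ defined by
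\begin{equation}\label{lin}
X^{H_0}\ell_\xi=\ell_{\nabla_X\xi},\qquad \sigma_0=\varpi+\ell_R,\qquad \Pi_0(d\ell_\xi,d\ell_\eta)=\ell_{[\xi,\eta]}.
\end{equation}
These yield a Dirac structure $L_0$, the {\it linear part} of $L$. Apart from sign conventions, it is the associated normal structure of \cite[Section 3]{V}.

For a closed $2$-form $B$, put $e^BL=\{(Z,\nu+i(Z)B)\,/\,(Z,\nu)\in L\}$. We call $L$ and $L'$ {\it equivalent} if
\begin{equation}\label{equiv}
\Phi^*L'=e^{d\beta}L,
\end{equation}
where the diffeomorphism $\Phi$ induces the identity on $S$ and on its normal bundle, and the $1$-form $\beta$ vanishes at the points of $S$. We call $L$ {\it linearizable} if it is equivalent to $L_0$. Gauge transformations are customary in this problem \cite{CFM,FM}, and they cannot be avoided (Remark \ref{needgauge}).

Two known formulas will be used repeatedly. First, if $b$ is a semibasic $1$-form, it follows from (\ref{data}) that $e^{db}L$ has the data $(H',\sigma',\Pi)$ with
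\begin{equation}\label{gauge}
\begin{array}{l}
X^{H'}=X^H+\{b(X),\cdot\},\vspace{1mm}\\
\sigma'(X,Y)=\sigma(X,Y)+d_Hb(X,Y)+\{b(X),b(Y)\}.
\end{array}
\end{equation}
For a fiberwise linear $b$ this describes a change of splitting, so the class of $L_0$ does not depend on $\gamma$. Second, let $\beta$ be a $1$-form, let $(Z_t,\nu_t)$ be a section of $e^{td\beta}L$ with $Z_t|_S=0$ $(0\le t\le1)$, and let $\phi_t$ be the flow of $Z_t$. Then
\begin{equation}\label{moser}
\phi_t^*(e^{td\beta}L)=e^{db_t}L,\qquad b_t=\int_0^t\phi_r^*(\beta+\nu_r)\,dr.
\end{equation}
For $\beta=0$ this is the fact that sections of $L$ generate automorphisms of $L$ (e.g., \cite{BLM}). The general case results by applying it to $(Z_t,\nu_t-t\,i(Z_t)d\beta)\in\Gamma L$. If $\varpi$ is nondegenerate, the structures $e^{td\beta}L$ arising from (\ref{equiv}) are Poisson near $S$ and we may take $\nu_t=-\beta$. Thus, {\it equivalent Poisson structures are Poisson diffeomorphic near $S$}.

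The following is known about linearization. Conn \cite{Conn} proved it when $S$ is a point and $\fg$ is compact semisimple. For the same $\fg$ and a symplectic leaf, Brahic \cite{Br} and Vorobiev \cite{Vor2} obtained normal forms, and Vorobiev showed that the only obstruction is a Casimir-valued cohomology class. Algebras with a center are allowed in the theorem of Crainic and M\u{a}rcu\c{t} \cite{CM1}: a Poisson structure is linearizable if $L|_S$ is the Atiyah algebroid of a compact, simply connected principal bundle $P$ with $H^2(P)=0$. M\u{a}rcu\c{t} \cite{M2} removed simple connectedness by the Nash-Moser method. Fernandes and M\u{a}rcu\c{t} \cite{FM} passed to invariant submanifolds whose algebroid comes from a compact groupoid, and gave extensions to Dirac structures. For noncompact leaves there is a formal version of the theorem of \cite{CM1}, see \cite{M1}. There are also smooth results under hypotheses that cannot be read from the linear part, such as constant rank \cite{CM2} or integrability of a neighborhood by a proper groupoid \cite{CFM}.

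Our hypotheses involve only $L_0$. We assume that $\fg$ is of compact type and that the central component of $R$ satisfies one of the two conditions of Definition \ref{nondeg}. The main result, Theorem \ref{main}, says that the three geometric data can then be made linear, except for a closed Casimir-valued $2$-form added to $\sigma_0$, and it decides when two such forms give equivalent structures. It contains Vorobiev's criterion and the linearization theorems around leaves of \cite{CM1,M2}. It removes the compactness of the leaf from \cite{CM1}, and replaces it by finite generation of $\pi_1(S)$ in \cite{M2} (Corollary \ref{bundle}). It also gives a necessary and sufficient condition for first order determinacy when $\pi_1(S)$ is finite (Corollary \ref{sharp}), and it applies to leaves with unbounded holonomy or with a nonintegrable algebroid (Section 5). We do not treat general invariant submanifolds, or the rigidity under perturbations proved in \cite{M2}. The analysis consists of Hodge theory and the ordinary implicit function theorem. Conn's theorem is not used.

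For the rest of the paper $\fg=\fk\oplus\fz$, where $\fk$ is compact semisimple and $\fz$ is the center, and $K$ is the simply connected group of $\fk$. Thus $K$ is compact and $H^1(K)=H^2(K)=0$. There is a corresponding $\nabla$-parallel decomposition $\bG=\bK\oplus\cZ$, and points of $\fg^*$ or of $E=\bK^*\oplus\cZ^*$ are written $(x,y)$. A function is {\it invariant} if it is a Casimir of $\Pi_0$, i.e., constant on the coadjoint orbits of the fibers.

\section{The Levi form of the geometric data}
In this section we linearize the data in the directions of $\bK^*$, with no hypothesis on $S$. Put $V=\fg^*$. For $\xi\in\fk$ let $\xi_V(v)=-\xi\cdot v$, where the dot is the coadjoint action. This is the $\Pi_0$-Hamiltonian vector field of $\ell_\xi$. We begin with a standard averaging lemma.

\begin{lemma}\label{aver}
Let $w_\xi$ be tensor fields near $0\in V$, linear in $\xi\in\fk$, such that $w_{[\xi,\eta]}=L_{\xi_V}w_\eta-L_{\eta_V}w_\xi$. Then there is a unique $w$ with zero $K$-average such that $w_\xi=L_{\xi_V}w$. It depends smoothly on parameters, and it vanishes at $0$ to any order to which all the $w_\xi$ vanish.
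\end{lemma}
\begin{proof}
Let $U(g)$ be the pullback by $g^{-1}$, $g\in K$. The $1$-form on $K$ whose value at $g$ on the left invariant field $\xi$ is $U(g)w_\xi$ is closed. Let $W$ be its primitive of mean zero. Both sides of $W(g'g)=U(g')W(g)$ have the same differential in $g$ and mean zero, so this equality holds. Hence $w=W(e)$ has the stated properties. Two solutions differ by an invariant tensor field of zero average, which is zero.
\end{proof}

For a single Poisson structure, the next proposition is a case of the Levi decomposition of Monnier and Zung \cite{MZ}. We need a construction that is natural and smooth in parameters, so we give a different proof. It uses Kuranishi's method of gauge fixing \cite{Ku} and the averaging of Dirac structures by gauge transformations \cite{VV}. The topology of $K$ enters as it does in the Crainic-Fernandes proof of Conn's theorem \cite{CF3}.

\begin{prop}\label{fiber}
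To each germ of a Poisson structure $\Pi=\Pi_0+O(2)$ at $0\in V$ one can assign a germ of a diffeomorphism, tangent to the identity, that sends $\Pi$ to
\[
\Pi_0+\Lambda,\qquad \Lambda=\frac12\Lambda^{ab}(x,y)\frac{\partial}{\partial y^a}\wedge\frac{\partial}{\partial y^b},
\]
where the $\Lambda^{ab}$ are invariant and $O(2)$. The assignment is $Aut(\fg)$-equivariant and takes smooth families to smooth families.
\end{prop}
\begin{proof}
Use linear coordinates on $V$. For $f:K\to V$ with small values and $\theta\in\Omega^1(K,\fg)$ put
\[
\cE^i=df^i+\Pi^{ij}(f)\theta_j,\qquad
\cF_k=d\theta_k+\tfrac12\partial_k\Pi^{ij}(f)\,\theta_i\wedge\theta_j .
\]
The equations $\cE=0$, $\cF=0$ describe the Lie algebroid morphisms $TK\to T^*V$. One solution is $(0,\theta^0)$, where $\theta^0$ is the left Maurer-Cartan form. For every pair $(f,\theta)$ we have
\begin{equation}\label{bianchi}
\begin{array}{l}
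d\cE^i=\partial_k\Pi^{ij}(f)\,\cE^k\wedge\theta_j+\Pi^{ij}(f)\cF_j,\vspace{2mm}\\
d\cF_k=\frac12\partial_l\partial_k\Pi^{ij}(f)\,\cE^l\wedge\theta_i\wedge\theta_j+\partial_k\Pi^{ij}(f)\,\cF_i\wedge\theta_j .
\end{array}
\end{equation}
Indeed, after $df$ and $d\theta$ are expressed through $\cE$ and $\cF$, the remaining terms cancel by the Jacobi identity and its first derivative.

On forms with values in $V$ or in $\fg$, define $D=g^{-1}\circ d\circ g$ and $D^*=g^{-1}\circ d^*\circ g$. Here the variable point $g\in K$ acts on the values, and $d^*$ is taken for minus the Killing form. With $c^{ij}_k=\partial_k\Pi^{ij}(0)$,
\[
(Du)^i=du^i+c^{ij}_k\theta^0_j\wedge u^k,\qquad (D\eta)_k=d\eta_k+c^{ij}_k\theta^0_i\wedge\eta_j .
\]
Both $D$ and $D^*$ commute with left translations, and $\Delta=DD^*+D^*D$ is conjugate to the Hodge Laplacian. Put $\theta=\theta^0+\eta$ and $m(f)=\int_Kg\cdot f(g)\,dg$, with the normalized Haar measure. For a small $v\in V$, consider the system
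\begin{equation}\label{system}
m(f)=v,\qquad D^*\cE=0,\qquad D^*\cF+DD^*\eta=0.
\end{equation}
For $r>\dim K$, the left hand sides define a smooth map from small pairs $(f,\eta)$ of Sobolev class $r+2$ to triples whose last two entries are of class $r$ and whose second entry lies in $\ker m$. Its derivative at $(0,0)$ is
\[
(u,\eta)\mapsto(m(u),\ \Delta u,\ \Delta\eta+D^*Ju),\qquad
(Ju)_k=\tfrac12\partial_l\partial_k\Pi^{ij}(0)u^l\theta^0_i\wedge\theta^0_j .
\]
This triangular operator is invertible because $H^1(K)=0$. Hence (\ref{system}) has a unique small solution $(f_v,\theta_v)$, which depends smoothly on $v$ and on the parameters. The system expresses $\Delta(f,\eta)$ as a smooth function of the $1$-jet of $(f,\eta)$. Repeated application of $(1+\Delta)^{-1}$ shows that the solution map is smooth into every Sobolev space. Thus the solution is jointly smooth in all variables.

We claim that $\cE=0$ and $\cF=0$ for this solution. The images of $D$ and $D^*$ meet only in zero, so $D^*\cE=0$ and $D^*\cF=0$. Since $H^1(K)=H^2(K)=0$, the $L^2$-norms of $\cE,\cF$ are bounded by a constant times those of $D\cE,D\cF$, respectively. As $v\to0$, $(f_v,\theta_v)\to(0,\theta^0)$ uniformly, and (\ref{bianchi}) gives
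\[
\|\cE\|\le\epsilon(\|\cE\|+\|\cF\|),\qquad \|\cF\|\le\kappa\|\cE\|+\epsilon\|\cF\|,
\]
where $\kappa$ is bounded and $\epsilon\to0$, locally uniformly in the parameters. The claim follows for small $v$.

Pullback by the left translation by $g$ changes $m(f)$ to $g^{-1}m(f)$. By uniqueness, it sends the solution for $v$ to the solution for $g^{-1}v$. Put $\psi(v)=f_v(e)$. The linearized system has the solution $u(g)=g^{-1}v$, so $d_0\psi=Id$. For $\xi\in\fk$, define a $1$-form $\alpha_\xi$ near $0\in V$ by $\alpha_\xi(\psi(v))=(\theta_v)_e(\xi)\in\fg=V^*$. Then $\alpha_\xi(0)=\xi$ and, with $\xi$ seen as a left invariant field,
\[
f_v(g)=\psi(g^{-1}v),\qquad \theta_v(\xi)=\alpha_\xi\circ f_v.
\]
The equation $\cE=0$ now reads $\sharp_\Pi\alpha_\xi=\psi_*\xi_V$. The equation $\cF=0$ reads $[\alpha_\xi,\alpha_{\xi'}]=\alpha_{[\xi,\xi']}$, for the bracket $[\alpha,\alpha']=L_{\sharp_\Pi\alpha}\alpha'-i(\sharp_\Pi\alpha')d\alpha$. After pulling everything back by $\psi$, we therefore have
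\[
\sharp_\Pi\alpha_\xi=\xi_V,\qquad d\alpha_{[\xi,\xi']}=L_{\xi_V}d\alpha_{\xi'}-L_{\xi'_V}d\alpha_\xi .
\]

The radial homotopy operator $I$ commutes with $L_{\xi_V}$. Lemma \ref{aver} provides a $1$-form $\beta$ with $\beta(0)=0$ and $L_{\xi_V}\beta=-I\,d\alpha_\xi$. The form $\alpha_\xi+i(\xi_V)d\beta$ is closed, so it equals $d\mu_\xi$ with $\mu_\xi=\ell_\xi+O(2)$. Since $\Pi(0)=0$, the gauge transform of $\Pi$ by $t\,d\beta$ is a Poisson structure $\Pi^t$ near $0$. By (\ref{moser}), the flow of $-\sharp_{\Pi^t}\beta=O(2)$ sends $\Pi$ to $\Pi^1$.

The $\Pi^1$-Hamiltonian field of $\mu_\xi$ is $\xi_V$. Gauge transformations preserve the Courant bracket, so $\{\mu_\xi,\mu_{\xi'}\}-\mu_{[\xi,\xi']}$ is constant, and it vanishes at $0$. Moreover $\{\mu_\xi,y^a\}=\xi_Vy^a=0$, and then $\{\mu_\xi,\{y^a,y^b\}\}=0$ by the Jacobi identity. Hence $\Pi^1$ has the required form in the coordinates $(\mu,y)$.

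Finally, an automorphism of $\fg$ induces an isometric automorphism of $K$, and every object above was uniquely specified. This gives the equivariance.
\end{proof}

\begin{prop}\label{levi}
Every Dirac structure with linear part $L_0$ is equivalent to one whose data have the form
\begin{equation}\label{leviform}
X^H=X^{H_0}+N(X),\qquad\sigma=\sigma_0+\tau,\qquad\Pi=\Pi_0+\Lambda,
\end{equation}
where $N(X)$ and $\Lambda$ are tangent to the $\cZ^*$-directions of the fibers, and the coefficients of $N,\tau,\Lambda$ are invariant and $O(2)$.
\end{prop}
\begin{proof}
The bundle $E$ has the structure group $Aut(\fg)$. Applied to each fiber, Proposition \ref{fiber} therefore gives a fiber preserving germ of a diffeomorphism along $S$. It does not change the linear part, and it achieves $\Pi=\Pi_0+\Lambda$.

For $\xi\in\Gamma\bK$, the function $w_\xi(X)=X^H\ell_\xi-\ell_{\nabla_X\xi}$ is $O(2)$ and tensorial in $X$ and $\xi$. Since $X^H$ and $\nabla_X$ are derivations of the respective brackets,
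\[
w_{[\xi,\eta]}(X)=\{\ell_\xi,w_\eta(X)\}-\{\ell_\eta,w_\xi(X)\}.
\]
Lemma \ref{aver}, applied fiberwise, gives a semibasic $1$-form $b=O(2)$ with $w_\xi(X)=\{\ell_\xi,b(X)\}$. By (\ref{gauge}), after replacing $L$ by $e^{db}L$ we have $X^H\ell_\xi=\ell_{\nabla_X\xi}$ for all $\xi\in\Gamma\bK$. Thus $N(X)$ is tangent to $\cZ^*$.

For $\zeta\in\Gamma\cZ$, applying $X^H$ to $\{\ell_\xi,\ell_\zeta\}=0$ gives $\{\ell_\xi,X^H\ell_\zeta\}=0$. Hence $N$ has invariant coefficients. The last equation (\ref{integr}), applied to $\ell_\xi$, gives $\{\sigma(X,Y),\ell_\xi\}=\ell_{[R(X,Y),\xi]}=\{\sigma_0(X,Y),\ell_\xi\}$. Hence $\tau$ has invariant coefficients.
\end{proof}

\section{The central curvature}
Let $c\in\Omega^2(S,\cZ)$ be the central component of $R$. The connection of $\cZ$ is flat and $c$ is closed. We will show that, if $c$ is sufficiently nontrivial, the term $\Lambda$ of (\ref{leviform}) vanishes and $N$ can be removed.

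The curvature of $\nabla$ consists of inner derivations, so its holonomy defines a homomorphism
\[
\pi_1(S)\longrightarrow Out(\fg)=Out(\fk)\times GL(\fz),
\]
the {\it outer holonomy}. On a covering $S'$ of $S$ with trivial outer holonomy, $c$ is a closed $\fz$-valued form. We write $\ell_c=y^ac_a$, and denote the period map by $c_*:H_2(S')\to\fz$. For the universal covering $\tilde S$ we have $H_2(\tilde S)=\pi_2(S)\otimes\R$, and $c_*$ is the real form of the monodromy map of \cite{CF1}.

\begin{defin}\label{nondeg}
The linear part $L_0$ is {\it admissible} if it satisfies one of the following conditions.
\begin{itemize}
\item[(A)] The group $\pi_1(S)$ is finitely generated, and $S$ has a finite regular covering $S'$ with trivial outer holonomy such that
\begin{itemize}
\item[(A1)] the cokernel of $c_*:H_2(S')\to\fz$ has dimension at most one;
\item[(A2)] the map $H^1(S',\fz^*)\to H^3(S')$, $[\delta]\mapsto[\delta^a\wedge c_a]$, is injective.
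\end{itemize}
\item[(B)] The map $c_*:H_2(\tilde S)\to\fz$ has a $\pi_1(S)$-equivariant linear right inverse.
\end{itemize}
\end{defin}

If $\fg$ is semisimple, (B) always holds. The next lemma allows us to use Hodge theory although $S$ may be open.

\begin{lemma}\label{closed}
Suppose that $\pi_1(S)$ is finitely generated and that a closed $\fz$-valued $2$-form $c$ satisfies {\rm(A1), (A2)} on $S$. Then there is a smooth map $j:Q\to S$ from a closed, connected, oriented manifold, which is onto on $\pi_1$ and such that $j^*c$ satisfies {\rm(A1), (A2)} on $Q$.
\end{lemma}
\begin{proof}
Triangulate $S$. The spaces $\fz$ and $H^1(S,\fz^*)$ are finite dimensional. Hence some finite connected subcomplex $Y_0$ carries generators of $\pi_1(S)$, $2$-cycles whose periods span $im\,c_*$, and $3$-cycles that detect all the nonzero classes $[\delta^a\wedge c_a]$.

Since $\pi_1(Y_0)\to\pi_1(S)$ is onto, the kernel of $H_1(Y_0,\mathbb Z)\to H_1(S,\mathbb Z)$ is generated by finitely many loops that are contractible in $S$. Attach $2$-cells along them. We get a finite complex $Y\supseteq Y_0$ and a map $Y\to S$ that extends the inclusion and is an isomorphism on $H_1$. Condition (A1) holds on $Y$. So does (A2), because every class of degree one on $Y$ comes from $S$.

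Embed a finite simplicial model of $Y$ in a Euclidean space of large dimension, and let $Q$ be the boundary of a smooth regular neighborhood. By general position, the retraction $Q\to Y$ is $4$-connected. Take for $j$ a smooth approximation of $Q\to Y\to S$.
\end{proof}

Let $u$ assign to each $\zeta\in\Gamma\cZ$, in a $C^\infty(S)$-linear way, an invariant function $u_\zeta=O(2)$. We will look for such a $u$ with
\begin{equation}\label{parallel}
X^H(\ell_\zeta+u_\zeta)=\ell_{\nabla_X\zeta}+u_{\nabla_X\zeta}.
\end{equation}
The proof below is in the spirit of Thurston's stability theorem \cite{Th}, and of the search for nearby leaves in \cite{CF2}. Its particular feature is that the holonomy and the transversal bracket are estimated together.

\begin{prop}\label{flat}
Let $L$ be a Dirac structure with data of the form {\rm(\ref{leviform})}, and assume that {\rm(A)} holds with $S'=S$. Then $\Lambda=0$ and {\rm(\ref{parallel})} has a solution.
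\end{prop}
\begin{proof}
Since the outer holonomy is trivial, the invariant functions on $E$ are identified with the $K$-invariant functions on $S\times\fg^*$. On forms with such coefficients, $d_{H_0}$ becomes the differential $d_S$ along $S$, and $d_H=d_S+N^a\wedge\partial_a$, where $\partial_a=\partial/\partial y^a$. Put $\rho=\varpi+y^ac_a+\tau$. The form $\sigma-\rho$ is given by the $\bK$-component of $R$. It is $d_H$-closed and its values commute with the $y^a$. Therefore (\ref{integr}) implies
\begin{equation}\label{reduced}
\begin{array}{l}
d_S\Lambda^{ab}+N^e\partial_e\Lambda^{ab}=\Lambda^{eb}\partial_eN^a+\Lambda^{ae}\partial_eN^b,\vspace{1mm}\\
d_SN^a+N^b\wedge\partial_bN^a=\Lambda^{ba}\partial_b\rho,\vspace{1mm}\\
d_S\rho+N^a\wedge\partial_a\rho=0.
\end{array}
\end{equation}
Here $x$ is only a parameter. Pull these identities back to the manifold $Q$ of Lemma \ref{closed}, and choose a metric on $Q$ and a point $q_0$.

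For a small $x$ and a small map $s:Q\to\fz^*$, put
\[
\delta^a=ds^a-N^a(\cdot,x,s),\qquad\lambda^{ab}=\Lambda^{ab}(\cdot,x,s).
\]
Consider the equations $s(q_0)=y$, $d^*\delta=0$. Since $N=O(2)$, their linearization in $s$ at $x=0$, $s=0$ is $s\mapsto(s(q_0),d^*ds)$. In Sobolev spaces this is an isomorphism onto the pairs whose second entry has mean zero. So for small $(x,y)$ there is a solution $s$. It is smooth by elliptic regularity, and it tends uniformly to $0$ with $(x,y)$.

By the chain rule, (\ref{reduced}) gives
\begin{equation}\label{defect}
\begin{array}{l}
d\lambda^{ab}=\delta^e\partial_e\Lambda^{ab}+\lambda^{eb}\partial_eN^a+\lambda^{ae}\partial_eN^b,\vspace{1mm}\\
d\delta^a+\lambda^{ba}c_b=-\delta^b\wedge\partial_bN^a-\lambda^{ba}\partial_b\tau,\vspace{1mm}\\
\delta^a\wedge c_a=d(\rho(\cdot,x,s))-\delta^a\wedge\partial_a\tau .
\end{array}
\end{equation}
The derivatives of $\Lambda,N,\tau$ are evaluated at $(\cdot,x,s)$, so they tend uniformly to $0$ with $(x,y)$.

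Let $\mathcal H$ be the harmonic projection, and consider the fixed linear operator
\[
T(\lambda,\delta)=\big(d\lambda,\ \ d\delta^a+\lambda^{ba}c_b,\ \ d^*\delta,\ \ \mathcal H(\delta^a\wedge c_a)\big)
\]
on $C^\infty(Q,\wedge^2\fz^*)\oplus\Omega^1(Q,\fz^*)$. It is injective, also on pairs of Sobolev class one. Indeed, if $T(\lambda,\delta)=0$, then $\lambda$ is a constant skew form on $\fz$ whose kernel contains $im\,c_*$, and (A1) gives $\lambda=0$. Then $\delta$ is harmonic, and (A2) gives $\delta=0$. G\aa rding's inequality for $d+d^*$ and Rellich's lemma now yield an $L^2$-estimate
\[
\|(\lambda,\delta)\|\le\kappa\|T(\lambda,\delta)\| .
\]
For our solution, (\ref{defect}) gives $\|T(\lambda,\delta)\|\le\epsilon\|(\lambda,\delta)\|$, where $\epsilon\to0$ with $(x,y)$. Hence $\lambda=0$ and $\delta=0$ for all small $(x,y)$.

Evaluating at $q_0$, we see that the germ of $\Lambda$ on the fiber over $j(q_0)$ is zero. By the first equation (\ref{reduced}), $\Lambda$ is preserved by the parallel transport of the connection $d_S+N$ of $S\times\fg^*$. Therefore $\Lambda=0$ near $S$, and this connection is flat by the second equation. The equality $\delta=0$ says that a global horizontal section over $Q$ passes through every small $(x,y)$. Since $j$ is onto on $\pi_1$, all the holonomy germs are trivial.

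Parallel transport to the fiber over $j(q_0)$ is thus a well defined germ along $S$, of the form $(x,y)\mapsto(x,\hat y)$. The functions $\hat y^a$ are parallel. They are invariant and equal to $y^a+O(2)$, because $N$ is invariant and $O(2)$. So $u=\hat y-y$ solves (\ref{parallel}).
\end{proof}

\begin{prop}\label{normal}
If $L_0$ is admissible, every Dirac structure with linear part $L_0$ is equivalent to one with data $(H_0,\sigma_0+\tau,\Pi_0)$, where $\tau$ has invariant coefficients and is $O(2)$.
\end{prop}
\begin{proof}
Start with the form (\ref{leviform}). It is enough to show that $\Lambda=0$ and to solve (\ref{parallel}) on $S$. Indeed, the diffeomorphism
\begin{equation}\label{phiu}
\varphi_u(x,y)=(x,y+u(x,y))
\end{equation}
then preserves $\Pi_0$, sends $H$ to $H_0$, and changes $\sigma$ by invariant terms $O(2)$.

In case (A), apply Proposition \ref{flat} to the data pulled back to $S'$, whose fundamental group is finitely generated. We get $\Lambda=0$. The solutions of (\ref{parallel}) on $S'$ form a nonempty affine space on which the finite deck group acts. The average of an orbit descends to $S$.

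In case (B), Proposition \ref{flat} applies to $\tilde S$, where $c_*$ is onto and $H^1=0$. Again $\Lambda=0$, and we have parallel fiber coordinates $(x,\hat y)$ on $\tilde S\times\fg^*$. By the last equation (\ref{reduced}), $\ell_c+\tau$ is in these coordinates a family of closed $2$-forms on $\tilde S$ with parameters $(x,\hat y)$. Its integral over a $2$-cycle is a germ of an invariant function of $(x,\hat y)$, which depends only on the homology class $z$ of the cycle. We regard it as an $H$-parallel invariant function $\mathcal P(z)$ along $\tilde S$. Then
\[
\mathcal P(z)=\ell_{c_*z}+O(2).
\]
The function $\mathcal P(z)$ is obtained by integrating over the horizontal lifts of the cycle, so it does not depend on the choice of parallel coordinates. The deck transformations preserve all the data, hence the linear map $\mathcal P$ is $\pi_1(S)$-equivariant. If $\iota$ is an equivariant right inverse of $c_*$, then $u_\zeta=\mathcal P(\iota\zeta)-\ell_\zeta$ $(\zeta\in\fz)$ is an equivariant solution of (\ref{parallel}) on $\tilde S$. It descends to $S$.
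\end{proof}

\section{Classification near a presymplectic leaf}
Let $C$ be the space of germs at $0\in\fg^*$ of invariant functions that are $O(2)$. The group $\pi_1(S)$ acts on $C$ through the outer holonomy, and this defines a local system $\cC$ on $S$. Consider the semibasic forms on $E$ whose coefficients are invariant and $O(2)$. Locally over $S$, the operator $d_{H_0}$ acts on them as the exterior differential with parameters. By the Poincar\'e lemma they form a fine resolution of $\cC$, so they compute $H^*(S,\cC)$ (compare \cite{Vor2} and \cite[Lemma 3]{CM2}).

If $\tau$ is such a $2$-form, (\ref{integr}) shows that $(H_0,\sigma_0+\tau,\Pi_0)$ defines a Dirac structure iff $d_{H_0}\tau=0$. We denote this structure by $L_\tau$.

Put $\cU=H^0(S,\cZ^*\otimes\cC)=Hom_{\pi_1(S)}(\fz,C)$. For $u\in\cU$, the maps $\varphi_u$ of (\ref{phiu}) are precisely the fiber preserving germs, tangent to the identity, that preserve $x$, $\Pi_0$ and $H_0$. They form a group, which we identify with $\cU$. Since $\varphi_u^*\sigma_0=\sigma_0+\langle u,c\rangle$, we have
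\begin{equation}\label{action}
\varphi_u^*L_\tau=L_{\tau\cdot u},\qquad\tau\cdot u=\varphi_u^*\tau+\langle u,c\rangle .
\end{equation}
This formula induces a right action of $\cU$ on $H^2(S,\cC)$.

\begin{prop}\label{unique}
The structures $L_\tau$ and $L_{\tau'}$ are equivalent iff $[\tau]$ and $[\tau']$ belong to the same $\cU$-orbit.
\end{prop}
\begin{proof}
If $b$ is semibasic with invariant coefficients, (\ref{gauge}) shows that $e^{db}$ only adds $d_{H_0}b$ to $\sigma$. Together with (\ref{action}), this proves sufficiency. Conversely, assume that $\Phi^*L_{\tau'}=e^{d\beta}L_\tau$ as in (\ref{equiv}). We simplify the pair $(\Phi,\beta)$ in four steps.

i) {\it We may assume that $p\circ\Phi=p$.} Join $p_0=p$ to $p_1=p\circ\Phi$ by retractions $p_t$ onto $S$, using short geodesics of $S$. Near $S$, the restriction of $dp_t$ to $H_0$ is an isomorphism onto $TS$. Define $Z_t\in\Gamma H_0$ by $dp_t(Z_t)=-\partial p_t/\partial t$. This field vanishes on $S$, and its flow satisfies $p_t\circ\phi_t=p$. Since $Z_t$ is horizontal, $Z_t\ell_\xi=O(2)$, so $\phi_t$ induces the identity on the normal bundle. By (\ref{moser}), applied to the section $(Z_t,i(Z_t)(\sigma_0+\tau))$ of $L_\tau$, the map $\phi_1$ is an equivalence of $L_\tau$ with itself. Replace $\Phi$ by $\Phi\circ\phi_1$.

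ii) {\it We may also assume that $\beta$ is semibasic.} Each $e^{td\beta}L_\tau$ has $S$ as a leaf, so it has geometric data $(H^t,\sigma^t,\Pi^t)$. Let $\nu_t\in ann\,H^t$ agree with $-\beta$ on vertical vectors. The field $Z_t=\sharp_{\Pi^t}\nu_t$ is vertical and $O(2)$, and $(Z_t,\nu_t)$ is a section of $e^{td\beta}L_\tau$. The forms $\beta+\nu_t$ are semibasic, hence so is the form $b_1$ of (\ref{moser}). Replace $\Phi$ by $\Phi\circ\phi_1$ once more.

iii) {\it After moving $\tau$ in its orbit, we may also assume that $\Phi$ preserves $y$.} By (\ref{gauge}), $\Phi$ preserves $\Pi_0$ and pulls $X^{H_0}$ back to $X^{H_0}+\{\beta(X),\cdot\}$. For $\zeta\in\Gamma\cZ$, the function $\Phi^*\ell_\zeta=\ell_\zeta+u_\zeta$ is therefore invariant, and $X^{H_0}\Phi^*\ell_\zeta=\Phi^*\ell_{\nabla_X\zeta}$. Thus $u\in\cU$. Replace $\Phi$ by $\Phi\circ\varphi_u^{-1}$, and pull $L_\tau$ and $\beta$ back by $\varphi_u^{-1}$.

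iv) {\it We may assume that $\Phi=Id$.} The maps $\Phi_t(e)=t^{-1}\Phi(te)$ form a smooth path from the identity to $\Phi$, and they preserve $p$, $\Pi_0$ and $y$. Their generator $W_t$ is a vertical Poisson vector field that is $O(2)$ and annihilates $y$. Lemma \ref{aver}, applied fiberwise to $w_\xi=-W_t\ell_\xi$ $(\xi\in\bK)$, gives functions $f_t=O(2)$ with $W_t\ell_\xi=\{f_t,\ell_\xi\}$. Hence $W_t=\{f_t,\cdot\}$, and $(W_t,df_t-d_{H_0}f_t)$ is a section of $L_{\tau'}$. The exact terms $df_t$ contribute nothing to $db_1$ in (\ref{moser}). It follows that $\Phi^*L_{\tau'}=e^{db'}L_{\tau'}$ with $b'$ semibasic.

We have arrived at $L_{\tau'}=e^{db}L_\tau$ with $b$ semibasic. By (\ref{gauge}), $b$ has invariant coefficients and $\tau'-\tau=d_{H_0}b$. The first order Taylor polynomial of $b$ along the fibers also has invariant coefficients. It is $d_{H_0}$-closed, because $H_0$ is linear and $\tau'-\tau=O(2)$. Subtracting it from $b$, we get $[\tau']=[\tau]$ in $H^2(S,\cC)$.
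\end{proof}

\begin{theorem}\label{main}
Let $S$ be an embedded presymplectic leaf whose isotropy Lie algebra is of compact type and whose linear part $L_0$ is admissible. Then $\tau\mapsto L_\tau$ induces a bijection from
\[
H^2(S,\cC)\,/\,\cU
\]
onto the set of equivalence classes of germs of Dirac structures with linear part $L_0$. The structure that corresponds to $[\tau]$ is linearizable iff $[\tau]=[\langle u,c\rangle]$ for some $u\in\cU$. If $\varpi$ is symplectic, this is a classification of Poisson structures up to Poisson diffeomorphisms that induce the identity on $S$ and on its normal bundle.
\end{theorem}
\begin{proof}
The map is well defined and injective by Proposition \ref{unique}, and it is onto by Proposition \ref{normal}. By (\ref{action}), the orbit of zero consists of the classes $[\langle u,c\rangle]$. For the last assertion, use (\ref{moser}) with $\nu_t=-\beta$. The normal component of $Z_t$ is $O(2)$, since $\beta$ vanishes on $S$ and $S$ is a leaf. So the flow induces the identity on the normal bundle.
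\end{proof}

\begin{rem}\label{needgauge}
For a degenerate $\varpi$, even the linear model is not well defined up to diffeomorphisms alone. Let $\R^4\times\R$ have the leaves $y=const.$, with the form $\varpi=dt^1\wedge dt^2$. The normal bundle spanned by $\partial/\partial y$ gives $\sigma_0=\varpi$. The one spanned by $\partial/\partial y+Z$, where $i(Z)\varpi=t^3dt^1+t^4dt^2$, gives
\[
\sigma_0=\varpi+y\,(dt^3\wedge dt^1+dt^4\wedge dt^2),
\]
which has rank four for $y\neq0$. The original structure is reducible. Hence the independence statement \cite[Proposition 3.4]{V} must be read either up to gauge transformations, or for normal bundles that project to the reduced manifold.
\end{rem}

\section{Linearization of Dirac structures}
We say that $L_0$ is {\it determining} if every Dirac structure with linear part $L_0$ is linearizable.

\begin{corol}\label{periods}
Assume {\rm(A)}. Then $L_\tau$ is linearizable iff the periods of $\tau$ vanish on the kernel of $c_*:H_2(S')\to\fz$. In particular, $L_0$ is determining if $c_*$ is injective.
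\end{corol}
\begin{proof}
Let $\Theta$ be the deck group of $S'$. Since it is finite, taking periods identifies $H^2(S,\cC)$ with $Hom_\Theta(H_2(S'),C)$. The class $[\langle u,c\rangle]$ corresponds to $u\circ c_*$. An equivariant map that vanishes on $\ker c_*$ is of this form, because $im\,c_*$ has a $\Theta$-invariant complement in $\fz$.
\end{proof}

\begin{corol}\label{bundle}
Let $S$ be an embedded presymplectic leaf of a Dirac structure $L$. Suppose that $L|_S\cong TP/G$ for a connected principal bundle $P\to S$ with compact structure group $G$ and $H^2(P)=0$. If $\pi_1(S)$ is finitely generated, then $L$ is linearizable around $S$. The condition on $\pi_1(S)$ is automatic if $P$ is simply connected.
\end{corol}
\begin{proof}
Let $G^0$ be the identity component of $G$. The covering $S'=P/G^0$ is finite and regular, and it has trivial outer holonomy. The quotient $P'=P/[G^0,G^0]$ is a principal torus bundle over $S'$ with curvature $\pm c$. The fiber of $P\to P'$ is connected and has $H^1=0$, so $H^2(P')$ injects into $H^2(P)=0$.

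The spectral sequence of $P'\to S'$ has $E_2^{i,j}=H^i(S')\otimes\wedge^j\fz^*$ and $d_2w=\pm[\langle w,c\rangle]$ for $w\in\fz^*$. The vanishing of $E_\infty^{2,0}$ means that $\fz^*\to H^2(S')$ is onto, i.e., that $c_*$ is injective. The vanishing of $E_\infty^{1,1}$ is (A2). If two independent elements $w_1,w_2\in\fz^*$ annihilated $im\,c_*$, their product would survive to $E_\infty^{0,2}$. This proves (A1), and Corollary \ref{periods} applies. If $P$ is simply connected, then $\pi_1(S)\cong G/G^0$ is finite.
\end{proof}

For a compact symplectic leaf, this is \cite[Theorem 1(a)]{M2}. For a simply connected $P$ over an arbitrary embedded symplectic leaf, it turns the formal linearization of \cite{M1} into a smooth one. When $\pi_1(S)$ is finite, we can give the exact condition.

\begin{corol}\label{sharp}
Let $\pi_1(S)$ be finite and let $\fg\ne0$ be of compact type. Let $\hat S$ be the covering defined by the kernel of the outer holonomy. Then $L_0$ is determining iff $c_*:H_2(\hat S)\to\fz$ is injective and its cokernel has dimension at most one.
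\end{corol}
\begin{proof}
Since $H^1(\hat S)=0$, condition (A2) holds on $\hat S$, and sufficiency follows from Corollary \ref{periods}.

For necessity, let $\Theta\subseteq Out(\fg)$ be the deck group. Every element of $\Theta$ has a representative that preserves a fixed Cartan subalgebra and a fixed Weyl chamber. It acts nontrivially on the chamber unless the element is $1$. Hence there is a nonzero coadjoint orbit whose $\Theta$-translates are distinct. Take a Euclidean norm on $\fg^*$ that is invariant under the compact preimage of $\Theta$ in $Aut(\fg)$. Choose a $K$-invariant function $\chi\neq0$ on the unit sphere whose $\Theta$-translates have disjoint supports, and put
\[
f(v)=e^{-1/|v|^2}\chi(v/|v|).
\]
Then $f\in C$, and the germs $hf$ $(h\in\Theta)$ are linearly independent.

Suppose first that (A1) holds but $\ker c_*\neq0$. Take a linear form $l$ on $H_2(\hat S)$ that does not vanish on $\ker c_*$. The equivariant map $z\mapsto\sum_{h\in\Theta}l(h^{-1}z)\,hf$ does not vanish on $\ker c_*$ either. By Corollary \ref{periods}, it defines a nonlinearizable structure.

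Suppose now that (A1) fails. Write $\fz=im\,c_*\oplus\fz'$, with $\fz'$ invariant under $\Theta$. The $\fz'$-component of $c$ is exact on $\hat S$, and hence on $S$ by averaging. A gauge transformation (\ref{gauge}) with a linear, central $b$ removes this component, and it does not affect the property of being determining. So we may assume that $c$ has values in $im\,c_*$. Choose independent $w_1,w_2\in\fz^*$ that annihilate $im\,c_*$, view them as constant vector fields on $\fg^*$, and put
\[
\Lambda=\sum_{h\in\Theta}h_*(f\,w_1\wedge w_2).
\]
Since $f$ is invariant and the supports of the summands meet only at $0$, $\Pi_0+\Lambda$ is Poisson. The field $\Lambda$ defines an $H_0$-parallel vertical bivector field on $E$, and $\sharp_\Lambda d(\sigma_0(X,Y))=0$. Thus $(H_0,\sigma_0,\Pi_0+\Lambda)$ satisfies (\ref{integr}) and has the linear part $L_0$. Arbitrarily near $S$ there are points where $x$ is regular and $\Lambda\ne0$. The leaves through these points have a larger dimension than any leaf of $L_0$. Hence the structure is not linearizable.
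\end{proof}

Condition (B) gives results with no finiteness assumption on the holonomy.

\begin{corol}\label{mono}
Let $\fg$ be of compact type, and suppose that $c_*:\pi_2(S)\otimes\R\to\fz$ is an isomorphism. Then the equivalence classes of Dirac structures with linear part $L_0$ are in bijection with the group cohomology $H^2(\pi_1(S),C)$. In particular, $L_0$ is determining if $\pi_1(S)$ has a free subgroup of finite index.
\end{corol}
\begin{proof}
Condition (B) holds. The spectral sequence of the universal covering gives the exact sequence
\[
0\to H^2(\pi_1(S),C)\to H^2(S,\cC)\stackrel{w}{\to}Hom_{\pi_1(S)}(H_2(\tilde S),C),
\]
and $c_*$ identifies the last term with $\cU$. By (\ref{action}), $w(\tau\cdot u)=w(\tau)\circ\varphi_u+u$, that is, $\varphi_{w(\tau\cdot u)}=\varphi_{w(\tau)}\circ\varphi_u$. So, for each $[\tau]$, exactly one $u$ satisfies $w(\tau\cdot u)=0$. Every orbit therefore meets $\ker w$ exactly once, and Theorem \ref{main} gives the bijection. The second cohomology of a free group vanishes, and restriction to a subgroup of finite index is injective for coefficients in a real vector space. This proves the last assertion.
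\end{proof}

\begin{example}
Let $Y$ be a closed, simply connected manifold with a diffeomorphism that has infinite order on $H_2(Y)$. For instance, take the Kummer surface of the square of an elliptic curve, and the map induced by a hyperbolic element of $SL(2,\mathbb Z)$. Let $S$ be the mapping torus, and let $\bG=\cZ$ be the flat bundle with fiber $H_2(Y)$. Since $\pi_1(S)=\mathbb Z$, some closed form $c\in\Omega^2(S,\cZ)$ has the identity as its period map. With $R=c$ and any closed $\varpi$, Corollary \ref{mono} shows that $L_0$ is determining. Its linear holonomy is unbounded, so $L_0|_S$ is not integrated by any proper groupoid. Pulling $\cZ$ and $c$ back to $T^*S$, with the canonical symplectic form, gives a Poisson example.
\end{example}

\begin{example}
Let $S=S^2\times S^2$, $\fg=\R$ and $c=\omega_1+\sqrt2\,\omega_2$, where $\omega_1,\omega_2$ are the area forms of the factors. The monodromy group is dense, so $L_0|_S$ is not integrable \cite{CF1}. Nevertheless $L_0$ is admissible. As in the last proof, a unique $u\in\cU$ removes the period of $\tau$ on the first factor. Hence every Dirac structure with this linear part is equivalent to the one that has the leaves $S\times\{y\}$ with the forms
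\[
\varpi+y\,\omega_1+(\sqrt2\,y+f(y))\,\omega_2,
\]
for exactly one germ $f(y)=O(y^2)$.
\end{example}

\end{document}
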